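\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title{A short proof of the characterization of the optimal boundaries in reversible investment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Federico and Pham characterized the two optimal boundaries of a reversible investment problem with quadratic cost and general diffusion demand. We give an elementary and self-contained proof of their theorem. Each boundary is shown to be the extremum, over one real parameter, of an explicit ratio of integrals, and the theorem is read off from this formula. The formula also shows that the boundaries are $C^1$ everywhere, including at the two points left open in the original statement. Along the way we recover the optimal control and the structure of the value function for general convex costs, and extend the second order smooth fit to these costs.
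\end{abstract}

\section{Introduction}

The subject of this note is a singular control problem in which a planner tracks a random demand with a production capacity. Capacity can be bought or dismantled at proportional costs, and a mismatch with demand is penalized at a convex rate. The optimal policy keeps the capacity between two functions of the current demand, and the question is to find them.

Costly reversibility was studied by Abel and Eberly \cite{AE}, and by Merhi and Zervos \cite{MZ}, who construct and verify a solution when the noise is a geometric Brownian motion. For general diffusions, Alvarez \cite{A} derived optimality conditions for the boundaries; the system \eqref{system} below goes back to \cite{A,MZ}. Federico and Pham \cite{FP} proved a complete characterization for quadratic costs: the system determines the boundaries in a middle range of capacities, and closed formulas hold outside it. Their proof establishes the existence of optimal controls by Koml\'os' theorem, a link with a Dynkin game, the viscosity property through weak dynamic programming, and a second order smooth fit. It ends with an analysis of the system by the implicit function theorem.

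We know of no other proof in this generality, but a second route is visible in the literature. The marginal value of capacity is the value of a Dynkin game \cite{KW,DF}, or the difference of two optimal switching values \cite{GT}, and so it solves a double obstacle problem. Jeon, Kim, Park and Reppen \cite{JKPR} have recently taken this route for a finite horizon and geometric Brownian factors, and switching problems for one-dimensional diffusions are solved in \cite{BE,JZ}. To reach the theorem of \cite{FP} in this way, one has to decompose controls into levels, solve the switching problems, check their consistency, and then still study how the thresholds depend on the capacity.

We keep from these works the idea of starting from the obstacle problem, but we use none of their results and introduce no game or switching problem. The main point is the following. Solve the linear equation for the marginal value starting tangentially from the lower obstacle at a point $y$. Then $y$ is the investment threshold if this solution just stays below the upper obstacle on the left of $y$. This is one scalar condition, and it covers the one-sided and two-sided cases together. For quadratic costs it says that the capacity is the maximum of an explicit ratio, see \eqref{index}. The regimes of \cite{FP} correspond to an interior or an endpoint maximizer, and monotonicity and regularity follow by differentiating the maximum. A standard verification, as in \cite{MZ}, links this to the control problem. We quote only It\^o's formula and the classical facts on diffusions listed in Subsection \ref{sub:facts}.

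Extremal ratios are familiar in one-sided problems, from the Gittins index of a diffusion \cite{K} and from \cite{BEK,BB}; see \cite{F} for irreversible investment. A switching cost in the numerator appears in the bandit index of \cite{AT}. Formula \eqref{index} is a two-sided relative of these, which we have not seen elsewhere.

Section 2 sets up the problem and Section 3 solves the obstacle problem. Section 4 identifies the value function and the optimal control for general costs, which gives the first two main results of \cite{FP}. Section 5 proves the characterization of the boundaries, Theorem \ref{main}.

\section{The control problem}

\subsection{Formulation and assumptions}

Let $W$ be a Brownian motion with respect to a filtration satisfying the usual conditions. The demand takes values in $\Oc=(\ell,r)$, $-\infty\le\ell<r\le\infty$, and solves
\[
\ud D_t=\mu(D_t)\ud t+\sigma(D_t)\ud W_t,\qquad D_0=d.
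\]

\begin{Assumption}\label{assD}
The functions $\mu,\sigma$ are continuous and $\sigma^2>0$. For each $d\in\Oc$ the equation has a unique solution, which never leaves $\Oc$. The endpoints $\ell,r$ are natural.
\end{Assumption}

A control is an adapted c\`adl\`ag process $I$ of finite variation with $I_{0-}=0$. Its minimal decomposition is $I=I^+-I^-$, and the capacity is $C_t=c+I_t$. Fix $\rho,q^+,q^->0$, and put $q:=q^++q^-$ and $\Sc:=\R\times\Oc$. The value function is
\[
v(c,d):=\inf_I G(c,d;I),\qquad
G(c,d;I):=\E\int_{[0,\infty)}e^{-\rho t}\big(g(C_t,D_t)\ud t+q^+\ud I^+_t+q^-\ud I^-_t\big).
\]
We write $Rf(d):=\E\int_0^\infty e^{-\rho t}f(D_t)\ud t$ for the resolvent.

\begin{Assumption}\label{assg}
The functions $g\ge0$ and $g_c$ are continuous on $\Sc$, $g$ is convex in $c$, and $g_c$ is nonincreasing in $d$. Moreover $\hat V(c,\cdot):=Rg(c,\cdot)$ is finite for every $c$.
\end{Assumption}

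Convexity and $g\geq 0$ give the following bound, which justifies our uses of dominated convergence and of Fubini's theorem in the variable $c$:
\begin{equation}\label{dom}
g(c,\cdot)+|g_c(c,\cdot)|\le 2g(n+1,\cdot)+2g(-n-1,\cdot),\qquad |c|\le n.
\end{equation}

We shall prove that $v_c$ exists. The investment, disinvestment and continuation regions, and the optimal boundaries, are then defined by
\begin{equation}\label{regions}
\begin{gathered}
\Ac^+:=\{v_c=-q^+\},\qquad \Ac^-:=\{v_c=q^-\},\qquad \Cc:=\{-q^+<v_c<q^-\},\\
\hat c_+(d):=\sup\{c:(c,d)\in\Ac^+\},\qquad \hat c_-(d):=\inf\{c:(c,d)\in\Ac^-\},\\
\hat d_+(c):=\inf\{d:(c,d)\in\Ac^+\},\qquad \hat d_-(c):=\sup\{d:(c,d)\in\Ac^-\}.
\end{gathered}
\end{equation}
For empty sets these four values are $-\infty,\infty,r,\ell$ respectively. We also set $\partial^\pm\Cc:=\bar\Cc\cap\Ac^\pm$, $\underline c_\pm:=\inf\hat c_\pm$ and $\bar c_\pm:=\sup\hat c_\pm$.

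\begin{Remark}
\textbf{1.} These assumptions hold in the setting of \cite{FP}, where $\ell,r,q^\pm$ are written $d_{\min},d_{\max},q_0^\pm$. The condition $\sigma^2>0$ is used throughout that paper, and its growth conditions imply $\hat V<\infty$.

\textbf{2.} The change $(C,D)\mapsto(-C,-D)$ preserves the assumptions. It exchanges investment with disinvestment, and $\ell$ with $r$. The words ``by symmetry'' always refer to it.
\end{Remark}

\subsection{Classical facts on the demand}\label{sub:facts}

Let $S'=\exp(-\int2\mu/\sigma^2)$ be the scale density and $m$ the speed measure, with density $m'=2/(\sigma^2S')$. Put
\[
\Lc U:=\rho U-\mu U'-\tfrac12\sigma^2U''=\rho U-\frac1{m'}\Big(\frac{U'}{S'}\Big)'.
\]
The following is in \cite[Ch.~II]{BS}. The equation $\Lc\phi=0$ has positive solutions $\psi,\varphi$ with $\psi'>0>\varphi'$, which we normalize by $\psi'\varphi-\psi\varphi'=S'$. Since the endpoints are natural,
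\begin{equation}\label{natural}
\varphi(\ell+)=\psi(r-)=\infty,\qquad
\frac{\psi'(d)}{S'(d)}=\rho\int_\ell^d\psi\ud m,\qquad \int_\ell^r\psi\ud m=\infty,
\end{equation}
and the symmetric identities hold for $\varphi$. If $f\ge0$ or $R|f|<\infty$, then
\begin{equation}\label{green}
Rf(d)=\varphi(d)\int_\ell^d\psi f\ud m+\psi(d)\int_d^r\varphi f\ud m .
\end{equation}
If $f$ is locally bounded and $R|f|<\infty$, it follows that $(Rf)'$ is given by \eqref{green} with $\varphi'(d),\psi'(d)$ in front of the integrals, and that $\Lc Rf=f$ a.e. Finally, direct differentiation gives Lagrange's identity
\begin{equation}\label{lagrange}
\Big(\frac{\phi'U-\phi U'}{S'}\Big)'=\phi\,(\Lc U)\,m'\qquad\text{whenever }\Lc\phi=0 .
\end{equation}

\section{The obstacle problem: preliminary results}

In this section $f:\Oc\to\R$ is continuous and nonincreasing, with $R|f|<\infty$. Later it will be $g_c(c,\cdot)$. We put $f_+:=f+\rho q^+$ and $f_-:=f-\rho q^-$.

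\begin{Definition}
A solution of $(P_f)$ is a function $u:\Oc\to[-q^+,q^-]$, with locally Lipschitz derivative, such that
\[
\Lc u\le f\ \text{ a.e.\ on }\{u>-q^+\},\qquad \Lc u\ge f\ \text{ a.e.\ on }\{u<q^-\}.
\]
It has thresholds $(x,y)$, where $\ell\le x\le y\le r$, if $\{u=q^-\}=\{d\in\Oc:d\le x\}$ and $\{u=-q^+\}=\{d\in\Oc:d\ge y\}$.
\end{Definition}

\begin{Lemma}\label{comparison}
If $u_i$ solves $(P_{f_i})$, $i=1,2$, then $u_1-u_2\le R[(f_1-f_2)\vee0]$. In particular $(P_f)$ has at most one solution.
\end{Lemma}

\begin{proof}
For $\varepsilon>0$, the function $z:=u_1-u_2-R[(f_1-f_2)\vee0]-\varepsilon(\psi+\varphi)$ tends to $-\infty$ at both endpoints. Suppose its maximum is positive. Near a maximum point $u_1>u_2$, so $u_1>-q^+$ and $u_2<q^-$, and therefore $\Lc z\le0$ a.e. Thus $(z'/S')'\ge\rho zm'>0$ a.e.\ there, which is impossible at a maximum. Hence $z\le0$, and we let $\varepsilon\downarrow0$.
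\end{proof}

For $y\in\Oc$, let $U_y$ be the solution on $\Oc$ of the linear Cauchy problem
\[
\Lc U_y=f,\qquad U_y(y)=-q^+,\qquad U_y'(y)=0 .
\]
For $x<y$ in $\Oc$, the system in \cite{FP} is
\begin{equation}\label{system}
\int_x^y\phi f\ud m+q^-\frac{\phi'(x)}{S'(x)}+q^+\frac{\phi'(y)}{S'(y)}=0\qquad\text{for }\phi=\psi\text{ and }\phi=\varphi .
\end{equation}
By \eqref{lagrange}, its left side equals $[\phi'(x)(q^--U_y(x))+\phi(x)U_y'(x)]/S'(x)$. As the Wronskian of $\psi,\varphi$ does not vanish, \eqref{system} is equivalent to
\begin{equation}\label{tangent}
U_y(x)=q^-,\qquad U_y'(x)=0 .
\end{equation}

Next we measure the gap between $U_y$ and the upper obstacle, in a way that also makes sense at $\ell$. For $y\in\Oc$ and $\ell\le x\le y$ put
\[
k_x:=\psi-\frac{\psi(x)}{\varphi(x)}\,\varphi,\qquad
\Phi(x,y):=\int_x^yk_xf_+\ud m+\frac q{\varphi(x)},
\]
with $k_\ell:=\psi$ and $1/\varphi(\ell):=0$. We regard $[\ell,y]$ as a compact interval of the extended line. Since $0<k_x\le\psi$ on $(x,r)$ and $\int_\ell^y\psi|f_+|\ud m<\infty$, the function $\Phi$ is continuous, also at $x=\ell$. For $x>\ell$ we have $k_x(x)=0$ and $k_x'(x)=S'(x)/\varphi(x)$. So \eqref{lagrange}, with $\phi=k_x$ and $U=U_y+q^+$, gives
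\begin{equation}\label{gap}
\Phi(x,y)=\frac{q^--U_y(x)}{\varphi(x)},\qquad \ell<x\le y .
\end{equation}

\begin{Lemma}\label{shoot}
Let $\ell\le x<y<r$. Problem $(P_f)$ has a solution with thresholds $(x,y)$ in each of the following cases:
\begin{itemize}
\item[(a)] $x>\ell$ and \eqref{system} holds;
\item[(b)] $\Phi(x,y)=0=\min_{[\ell,y]}\Phi(\cdot,y)$, and $f_+$ is positive somewhere.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $u$ be equal to $q^-$ on $(\ell,x]$, to $U_y$ on $(x,y)$, and to $-q^+$ on $[y,r)$. By \eqref{lagrange},
\[
N(d):=\int_d^y\psi f_+\ud m=\frac{\psi(d)^2}{S'(d)}\Big(\frac{U_y+q^+}{\psi}\Big)'(d).
\]
We claim that if $N(x)\le0$ and $f_+\not\equiv0$ on $(x,y)$, then
\begin{equation}\label{lower}
f_+(y)<0\qquad\text{and}\qquad U_y>-q^+\ \text{ on }(x,y).
\end{equation}
Indeed, $f_+$ is nonincreasing, so $f_+(y)\ge0$ would give $N(x)>0$. Let $d\in(x,y)$. If $f_+(d)\le0$, then $N(d)<0$ directly. If $f_+(d)>0$, then $N(d)<N(x)\le0$. So $(U_y+q^+)/\psi$ decreases strictly on $(x,y)$ to the value $0$ at $y$, which proves the claim.

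(a) By \eqref{tangent}, $u$ is $C^1$ and $N(x)=-q\psi'(x)/S'(x)<0$. Hence \eqref{lower} holds. By symmetry, $f_-(x)>0$ and $U_y<q^-$ on $(x,y)$. Since $f$ is nonincreasing, $u$ solves $(P_f)$ with thresholds $(x,y)$.

(b) By \eqref{gap}, $U_y\le q^-$ on $(\ell,y)$. If $x>\ell$, equality holds at $x$, so \eqref{tangent} holds and we are in case (a). If $x=\ell$, then $N(\ell)=\Phi(\ell,y)=0$ and $f_+>0$ near $\ell$. So \eqref{lower} holds and $u$ solves $(P_f)$. It remains to exclude that $U_y(x')=q^-$ for some $x'\in(\ell,y)$. In that event case (a) would apply to $(x',y)$, and uniqueness would give $U_y=q^-$ on $(\ell,x']$. Then $f_-(x')=0$, whereas we saw in (a) that $f_-(x')>0$.
\end{proof}

\begin{Proposition}\label{obstacle}
Problem $(P_f)$ has a unique solution, and this solution has thresholds. A pair $x<y$ in $\Oc$ solves \eqref{system} if and only if it is the pair of thresholds.
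\end{Proposition}

\begin{proof}
Suppose that $f_+$ takes both signs. The continuous function $H(y):=\min_{[\ell,y]}\Phi(\cdot,y)$ is positive where $f_+(y)>0$. By \eqref{natural}, $H(y)\le\int_\ell^y\psi f_+\ud m\to-\infty$ as $y\uparrow r$. So $H(y)=0$ for some $y$. The minimum is attained at some $x<y$ because $\Phi(y,y)>0$, and Lemma \ref{shoot}(b) applies. If $f_-$ takes both signs, we argue by symmetry.

Three cases remain. If $f_+\le0$, take $u\equiv-q^+$. If $f_-\ge0$, take $u\equiv q^-$. Otherwise $f_-\le0\le f_+$ and neither vanishes identically. Then $u=Rf$ is a solution with thresholds $(\ell,r)$, because $u+q^+=Rf_+>0$ and $u-q^-=Rf_-<0$.

If the thresholds $x,y$ lie in $\Oc$, then $u'(x)=u'(y)=0$, so $u=U_y$ on $[x,y]$ and \eqref{tangent} holds. The converse follows from Lemma \ref{shoot}(a) and uniqueness.
\end{proof}

\section{Verification and the structure of the solution}

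\subsection{The candidate value function}

Let $u(c,\cdot)$ be the solution of $(P_f)$ for $f=g_c(c,\cdot)$. By Lemma \ref{comparison},
\[
0\le u(c',\cdot)-u(c,\cdot)\le R[g_c(c',\cdot)-g_c(c,\cdot)],\qquad c\le c'.
\]
So $u$ is nondecreasing in $c$ and, by \eqref{dom} and \eqref{green}, continuous on $\Sc$. Until Theorem \ref{verification} shows that $v_c=u$, the objects in \eqref{regions} are understood with $u$ in place of $v_c$. Thus $(\hat d_-(c),\hat d_+(c))$ are the thresholds of $u(c,\cdot)$, and
\[
\Ac^+=\{c\le\hat c_+(d)\},\qquad \Ac^-=\{c\ge\hat c_-(d)\}.
\]
The existence of thresholds makes $\hat c_\pm$ nondecreasing. Together with the inequalities in $(P_f)$, it also gives
\begin{equation}\label{signs}
g_c\le-\rho q^+\ \text{ on }\Ac^+,\qquad g_c\ge\rho q^-\ \text{ on }\Ac^-.
\end{equation}
As $g\ge0$, this forces $\hat c_+<\infty$ and $\hat c_->-\infty$. The sets $\Ac^\pm$ are closed and disjoint, so $\hat c_+$ is upper semicontinuous, $\hat c_-$ is lower semicontinuous, and $\hat c_+<\hat c_-$.

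Our candidate is the cost of never acting, computed with a running cost that is continued linearly outside $\Cc$:
\[
V(c,\cdot):=R\tilde g(c,\cdot),\qquad
\tilde g(c,d):=\begin{cases}
g(\hat c_+(d),d)+\rho q^+(\hat c_+(d)-c)&\text{on }\Ac^+,\\
g(c,d)&\text{on }\Cc,\\
g(\hat c_-(d),d)+\rho q^-(c-\hat c_-(d))&\text{on }\Ac^-.
\end{cases}
\]

\begin{Lemma}\label{candidate}
We have $0\le\tilde g\le g$, $0\le V\le\hat V$ and $V_c=u$.
\end{Lemma}

\begin{proof}
The inequalities follow from \eqref{signs}. Let $h$ be equal to $-\rho q^+$, $g_c$, $\rho q^-$ on $\Ac^+$, $\Cc$, $\Ac^-$ respectively, so that $|h|\le|g_c|$. The function $u(c,\cdot)$ is bounded, $C^1$ and piecewise $C^2$, with $\Lc u(c,\cdot)=h(c,\cdot)$ a.e. It\^o's formula and localization therefore give $u(c,\cdot)=Rh(c,\cdot)$. Since $\tilde g(\cdot,d)$ is a primitive of $h(\cdot,d)$, Fubini's theorem shows that $V(\cdot,d)$ is a primitive of the continuous function $u(\cdot,d)$.
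\end{proof}

\subsection{Optimal control}

We reflect the capacity alternately at the two boundaries, as in \cite[\S4.3]{FP}. Set $T_0:=0$ and $C^*_0:=(c\vee\hat c_+(d))\wedge\hat c_-(d)$. If $k$ is even and $T_k<\infty$, let
\[
X_t:=C^*_{T_k}\vee\hat c_+\Big(\max_{[T_k,t]}D\Big),\qquad T_{k+1}:=\inf\{t\ge T_k:X_t>\hat c_-(D_t)\}.
\]
Put $C^*:=X$ on $[T_k,T_{k+1})$, and $C^*_{T_{k+1}}:=\hat c_-(D_{T_{k+1}})$ if $T_{k+1}<\infty$. For odd $k$ use the symmetric rule, with $X_t:=C^*_{T_k}\wedge\hat c_-(\min_{[T_k,t]}D)$.

\begin{Lemma}
The process $I^*:=C^*-c$ is a control, and
\begin{equation}\label{skorokhod}
\hat c_+(D_t)\le C^*_t\le\hat c_-(D_t),\qquad \mathrm{d}I^{*,\pm}\text{ is carried by }\{t:C^*_t=\hat c_\pm(D_t)\}.
\end{equation}
\end{Lemma}

\begin{proof}
By symmetry it suffices to consider even $k$. The process $X$ is adapted, nondecreasing and right-continuous, and $T_{k+1}$ is a stopping time by the d\'ebut theorem. By upper semicontinuity of $\hat c_+$, $X$ is constant near any $t$ with $X_t>\hat c_+(D_t)$. At $t=T_{k+1}<\infty$, semicontinuity gives $X_t\ge\hat c_-(D_t)>\hat c_+(D_t)$, so $C^*$ can only jump downwards at that time. This proves \eqref{skorokhod}, provided that $T_k\to\infty$.

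Suppose that $T_k\to T<\infty$. By semicontinuity there is a constant $a$ with $\hat c_+(D_t)<a<\hat c_-(D_t)$ for all $t$ near $T$. For large even $k$ we have $C^*_{T_k}=\hat c_+(D_{T_k})$, so $X_t<a<\hat c_-(D_t)$ from $T_k$ until some time after $T$. Then $T_{k+1}>T$, a contradiction.
\end{proof}

\begin{Theorem}[Optimal control]\label{verification}
We have $v=V$, and hence $v_c=u$. The control $I^*$ is optimal.
\end{Theorem}

\begin{proof}
For a control $I$, put $\bar u_t:=\int_0^1u(C_{t-}+\theta\Delta I_t,D_t)\ud\theta\in[-q^+,q^-]$. By It\^o's formula (see the Appendix), there are bounded stopping times $\tau_n\uparrow\infty$ such that
\begin{equation}\label{ito}
V(c,d)=\E\Big[e^{-\rho\tau_n}V(C_{\tau_n},D_{\tau_n})+\int_{[0,\tau_n]}e^{-\rho t}\big(\tilde g(C_t,D_t)\ud t-\bar u_t\ud I_t\big)\Big].
\end{equation}
Suppose that $G(c,d;I)<\infty$. We have $\tilde g\le g$ and $-\bar u\ud I\le q^+\ud I^++q^-\ud I^-$. Moreover $V(C_t,D_t)\le\hat V(c,D_t)+q|I_t|$ by Lemma \ref{candidate}. So, by the strong Markov property, the first term in \eqref{ito} contributes at most
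\[
\E\int_{\tau_n}^\infty e^{-\rho t}g(c,D_t)\ud t+q\,\E\int_{[0,\tau_n]}e^{-\rho(\tau_n-t)}e^{-\rho t}\ud(I^++I^-)_t .
\]
This tends to $0$ by dominated convergence. Hence $V(c,d)\le G(c,d;I)$.

For $I=I^*$, \eqref{skorokhod} gives $\tilde g=g$ along the path. It also gives $\bar u=\mp q^\pm$ a.e.\ for $\mathrm{d}I^{*,\pm}$, since an upward jump ending at $\hat c_+$ lies in $\Ac^+$, and symmetrically. Dropping the nonnegative first term in \eqref{ito} and letting $n\to\infty$, we get $V(c,d)\ge G(c,d;I^*)$.
\end{proof}

\subsection{Structure of the value function and smooth fit}

The next theorem is not needed in Section 5. Its first two items are the structure theorem of \cite[\S4.2]{FP}. The third is proved in \cite[\S5.1]{FP} for quadratic costs.

\begin{Theorem}
\begin{enumerate}
\item On $\Ac^\pm$ we have $v(c,d)=v(\hat c_\pm(d),d)+q^\pm|c-\hat c_\pm(d)|$.
\item On $\bar\Cc$ we have $v(c,d)=A(c)\psi(d)+B(c)\varphi(d)+\hat V(c,d)$, where $A(c)=0$ for $c\ge\bar c_+$ and $B(c)=0$ for $c\le\underline c_-$. The functions $A,B$ are $C^1$ on $(\underline c_+,\bar c_-)$. They are $C^1$ up to $\underline c_+$ if $\hat c_+$ attains this value, and up to $\bar c_-$ if $\hat c_-$ attains that one.
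\item The derivative $v_{cd}$ is continuous on $\Sc$ and vanishes on $\Ac^\pm$.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. This follows from $v_c=\mp q^\pm$ on $\Ac^\pm$.

2. We have $v-\hat V=R(\tilde g-g)$, and $(\tilde g-g)(c,\cdot)$ vanishes outside $E_+:=\{\hat c_+>c\}$ and $E_-:=\{\hat c_-<c\}$. If $(c,d)\in\bar\Cc$, then $E_+\subset[d,r)$ and $E_-\subset(\ell,d]$. So \eqref{green} gives the representation and the vanishing properties, with
\[
A(c)=\int_{E_+}\varphi\,(\tilde g-g)(c,\cdot)\ud m,\qquad B(c)=\int_{E_-}\psi\,(\tilde g-g)(c,\cdot)\ud m .
\]
If $c_0\in(\underline c_+,\bar c_-)$, the continuous function $u(c_0,\cdot)$ is neither identically $-q^+$ nor identically $q^-$. So there are $d_1<d_2$ with $(c,d_i)\in\Cc$ for all $c$ near $c_0$. Solving the representation at $d_1,d_2$ for $A(c),B(c)$ shows that they are $C^1$ near $c_0$. If $c_0=\underline c_+=\hat c_+(d_2)$, the same argument works on the right of $c_0$ with any $d_1<d_2$. The other endpoint is symmetric.

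3. By \eqref{green} and $u=Rh$, the derivative $u_d$ is locally bounded on $\Sc$. So is $u_{dd}$, since $\Lc u=h$. Hence the difference quotients of $u$ in $d$, which are continuous on $\Sc$, converge locally uniformly to $u_d$. On $\Ac^\pm$ the function $u$ is extremal, so $u_d=0$ there.
\end{proof}

\section{Quadratic cost: a formula for the boundaries and their characterization}

From now on, in addition to Assumptions \ref{assD} and \ref{assg}, let
\begin{equation}\label{quadratic}
g(c,d)=\tfrac12\big(c^2-2\beta_0(d)c+\alpha_0(d)\big),\qquad\beta_0\text{ strictly increasing},
\end{equation}
and put $\beta:=R\beta_0$. For $f=g_c(c,\cdot)=c-\beta_0$, the function $\Phi$ is affine in $c$. Namely, for $\ell\le x<y<r$,
\begin{equation}\label{affine}
\Phi(x,y)=\big(c-\kappa(x,y)\big)\int_x^yk_x\ud m,\qquad
\kappa(x,y):=\frac{\int_x^yk_x\beta_0\ud m-q/\varphi(x)}{\int_x^yk_x\ud m}-\rho q^+ .
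\end{equation}

\begin{Proposition}\label{formula}
For every $y\in\Oc$,
\begin{equation}\label{index}
\hat c_+(y)=\max_{\ell\le x<y}\kappa(x,y),
\end{equation}
and the only maximizer is $x=\hat d_-(\hat c_+(y))$. Moreover $\hat c_+\in C^1(\Oc)$, $\hat c_+'>0$, and $\bar c_+=\sup\beta_0-\rho q^+$.
\end{Proposition}

\begin{proof}
The function $\kappa$ is continuous and tends to $-\infty$ at each point $(y,y)$, $y\in\Oc$. So the maximum in \eqref{index}, which we call $\gamma(y)$, is attained and is continuous in $y$. The number $\kappa(\ell,y)+\rho q^+$ is the mean of $\beta_0$ over $(\ell,y)$ for the measure $\psi\ud m$, and $\kappa(x,y)+\rho q^+$ is at most a mean of $\beta_0$ over $(x,y)$. Hence
\begin{equation}\label{bounds}
\inf\beta_0<\kappa(\ell,y)+\rho q^+\le\gamma(y)+\rho q^+<\beta_0(y).
\end{equation}
By \eqref{natural}, the first of these means tends to $\sup\beta_0$ as $y\uparrow r$. So $\sup\gamma=\sup\beta_0-\rho q^+$.

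Take $c=\gamma(y)$ and any maximizer $x$. By \eqref{affine} and \eqref{bounds}, Lemma \ref{shoot}(b) applies, and gives
\begin{equation}\label{inverse}
\hat d_-(\gamma(y))=x,\qquad\hat d_+(\gamma(y))=y .
\end{equation}
By the second equality, $(\gamma(y),y)\in\Ac^+$, while $(\gamma(y'),y)\notin\Ac^+$ for $y'>y$. Thus $\gamma(y)\le\hat c_+(y)<\gamma(y')$. Letting $y'\downarrow y$ proves \eqref{index}.

By the first equality in \eqref{inverse}, the maximizer $x(y)$ is unique, and so it is continuous in $y$ by compactness. We finish with the usual envelope argument \cite{Da}. The derivative
\[
\kappa_y(x,y)=\frac{k_x(y)\,m'(y)}{\int_x^yk_x\ud m}\big(\beta_0(y)-\rho q^+-\kappa(x,y)\big)
\]
is continuous on $\{\ell\le x<y<r\}$. For $y'$ near $y$,
\[
\kappa(x(y),y')-\kappa(x(y),y)\le\gamma(y')-\gamma(y)\le\kappa(x(y'),y')-\kappa(x(y'),y).
\]
The mean value theorem now gives $\gamma'(y)=\kappa_y(x(y),y)$. This is continuous in $y$, and positive by \eqref{bounds}.
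\end{proof}

\begin{Theorem}[Characterization of the optimal boundaries]\label{main}
Assume \eqref{quadratic}. The functions $\hat c_\pm$ are finite and of class $C^1$ on all of $\Oc$, with strictly positive derivatives, and their graphs are $\partial^\pm\Cc$. We have
\[
\underline c_-=\inf\beta_0+\rho q^-,\qquad\bar c_+=\sup\beta_0-\rho q^+ ,
\]
and the boundaries are determined as follows in three, possibly empty, regions.
\begin{enumerate}
\item For $c\in(\underline c_-,\bar c_+)$, the pair $(\hat d_-(c),\hat d_+(c))$ is the unique solution $x<y$ in $\Oc$ of the system \eqref{system} with $f=c-\beta_0$.
\item The region $\{c\le\underline c_-\}$ does not meet $\partial^-\Cc$, and
\[
\hat c_+(d)=\rho\Big[\beta(d)-\frac{\psi(d)}{\psi'(d)}\beta'(d)-q^+\Big]\qquad\text{for }d\in\Oc,\ \ d\le\lim_{c\downarrow\underline c_-}\hat d_+(c).
\]
\item The region $\{c\ge\bar c_+\}$ does not meet $\partial^+\Cc$, and
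\[
\hat c_-(d)=\rho\Big[\beta(d)-\frac{\varphi(d)}{\varphi'(d)}\beta'(d)+q^-\Big]\qquad\text{for }d\in\Oc,\ \ d\ge\lim_{c\uparrow\bar c_+}\hat d_-(c).
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
The assertions before item 1 follow from Proposition \ref{formula} and symmetry.

1. For such $c$ we have $\ell<\hat d_-(c)\le\hat d_+(c)<r$, so Proposition \ref{obstacle} applies.

2. As $\hat c_-$ is strictly increasing, it does not attain $\underline c_-$. So $\Ac^-$ does not meet the region, that is, $\hat d_-(c)=\ell$ for $c\le\underline c_-$. As $\hat c_+$ is continuous and strictly increasing, the condition on $d$ means that $\hat c_+(d)\le\underline c_-$. The maximizer in \eqref{index} is then $\ell$, and $\hat c_+(d)=\kappa(\ell,d)$. This is the stated formula, because \eqref{green} and \eqref{natural} give
\[
(\psi'\beta-\psi\beta')(d)=S'(d)\int_\ell^d\psi\beta_0\ud m,\qquad\psi'(d)=\rho S'(d)\int_\ell^d\psi\ud m .
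\]

3. This follows from item 2 by symmetry.
\end{proof}

\begin{Remark}
Theorem \ref{main} contains the theorem of \cite[\S5.2]{FP}, where $\inf\beta_0+\rho q^-$ and $\sup\beta_0-\rho q^+$ are denoted by $\underline c_{-,g}$ and $\bar c_{+,g}$. There, $C^1$ regularity is obtained only away from the two limit points in items 2 and 3.
\end{Remark}

As an illustration, take $D=d+\sqrt2\,W$, $\rho=1$ and $g(c,d)=\frac12(c-d)^2$. Then $m'=1$ and $\varphi(x)k_x(\xi)=\sinh(\xi-x)$. With $L=y-x$, formula \eqref{index} becomes
\[
\hat c_+(y)=y-q^+-\min_{L>0}\frac{\sinh L-L+q}{\cosh L-1}=y-q^+-\tanh\frac{L^*}2,
\]
where $L^*$ is the positive root of $L-2\tanh(L/2)=q$. By symmetry, $\hat c_-(y)=y+q^-+\tanh(L^*/2)$.

\appendix
\section{Appendix}

\noindent\textbf{Proof of \eqref{ito}.} We use mollification, as in the appendix of \cite{FP}. By Lemma \ref{candidate}, \eqref{dom} and \eqref{green}, the functions $V$, $V_c$, $V_d$ are continuous on $\Sc$. Moreover $V_d(c,\cdot)$ is locally Lipschitz, with derivative
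\[
V_{dd}=2\sigma^{-2}(\rho V-\mu V_d-\tilde g).
\]
This function is locally bounded on $\Sc$. It is continuous at each point outside $\R\times\mathcal N$, where $\mathcal N$ is the countable set of jumps of $\hat c_\pm$. By \eqref{green}, $D$ spends no time in $\mathcal N$. We claim that
\begin{multline*}
e^{-\rho t}V(C_t,D_t)-V(c,d)+\int_{[0,t]}e^{-\rho s}\big(\Lc V(C_s,D_s)\ud s-\bar u_s\ud I_s\big)\\
=\int_0^te^{-\rho s}\sigma(D_s)V_d(C_{s-},D_s)\ud W_s ,
\end{multline*}
where $\Lc V=\tilde g$ and $\bar u_s$ is the mean of $V_c(\cdot,D_s)$ between $C_{s-}$ and $C_s$. For a smooth function in place of $V$ this is the usual It\^o formula \cite[Ch.~II, Thm.~33]{P}, since $D$ is continuous and $I$ has finite variation. Apply it to smooth approximations of $V$ obtained by cutoff and mollification. They converge locally uniformly together with their first derivatives, and their second derivatives in $d$ converge locally boundedly outside $\R\times\mathcal N$. On $[0,t]$ each path of $(C,D)$ stays in a compact subset of $\Sc$, so all terms converge in probability, and the claim follows. Localizing the stochastic integral and taking expectations gives \eqref{ito}.\hfill$\Box$

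\end{document}
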